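# A short proof of the Bergeron–Wise boundary criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron and Wise proved that a hyperbolic group is cocompactly cubulated if limit sets of quasiconvex codimension-1 subgroups separate all pairs of boundary points. We replace their argument by three paragraphs that use only the compactness of the set of geodesics through the identity. We also prove the steps that the original argument quotes or leaves implicit.

## 1. Introduction

Let $G$ be a word-hyperbolic group with Cayley graph $\Gamma$. For $H\le G$, let $\partial H\subset\partial G$ be its limit set. Let $\Gamma-N_r(H)$ be the subgraph spanned by the vertices at distance more than $r$ from $H$. We identify its components with their vertex sets. A component is *deep* if it contains points arbitrarily far from $H$. Following [BW], $H$ is *codimension-1* if there are at least two deep components for some $r$.

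**Theorem** (Bergeron–Wise [BW, Theorem 1.4]). *Suppose that for each pair of distinct points $u,v\in\partial G$ there is a quasiconvex codimension-1 subgroup $H$ such that $u$ and $v$ lie in distinct components of $\partial G-\partial H$. Then there is a finite collection $H_1,\dots,H_k$ of quasiconvex codimension-1 subgroups such that $G$ acts properly and cocompactly on the resulting dual CAT(0) cube complex.*

The dual complex is built from a wall attached to each subgroup. Two conventions are in use, and we prove the theorem for both.

* **(I)** The wall consists of a deep component and its complement, and its stabilizer is commensurable with $H$. This is the set-up of [BW, §1].
* **(II)** The sides of the wall are $H$-invariant, and "distinct components" means components in distinct $H$-orbits, as in [EKN].

The commensurability in (I) is a standing assumption, since it is not automatic (compare [Ge]). As in [BW], it is needed for cocompactness, and we make no cocompactness claim if it is simply deleted. We use only the weaker condition that wall stabilizers are quasiconvex, which holds in every proper cocompact cubulation of $G$.

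### Previous proofs

The proof in [BW] has four steps.

1. The action of $G$ on the space of distinct triples in $\partial G$ is proper and cocompact. A covering argument in that space selects finitely many walls.
2. Convergence dynamics shows that each infinite-order element has a power that shifts a nested sequence of walls.
3. Vertex stabilizers are therefore torsion groups, and torsion subgroups of hyperbolic groups are finite.
4. Sageev's cocompactness theorem [Sa97], which rests on [GMRS], is used to pass from finite stabilizers to properness.

This is the simplest earlier proof of the general statement that I know. Dufour independently obtained a similar criterion for cocompact lattices of $\mathbb H^n$ (see [BW, §1]). The relative versions in [EG, EKN] follow the outline above. Hagen and Wise [HW] restate the criterion in terms of cutting geodesics, and Haulmark and Manning [HM] restate it in terms of divisions of the boundary. Both quote [BW] for the proof.

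### What is new

The new argument is the proof of Proposition 1, which replaces all four steps as a proof of properness. It keeps Bergeron and Wise's idea of taking a finite subcover, but then counts separating walls directly. It uses no triples, convergence dynamics, nested walls or facts about torsion subgroups, and elementary groups need no separate treatment. It also uses neither cocompactness nor quasiconvexity, so it proves a more general properness statement.

A reader who grants what [BW] quotes or assumes needs only Proposition 1. For completeness, §4 gives a short proof of the cocompactness we need from Sageev's theorem. Section 5 and the appendix pass from components of $\partial G-\partial H$ to components of $\Gamma-N_r(H)$, a step that [BW] leaves implicit. The statements in these sections are not claimed as new.

## 2. Background

### Hyperbolic geometry

The following facts are standard [BH, III.H]. Write $|x|=d(1,x)$ and
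$$(x|y)_p=\tfrac12\big(d(p,x)+d(p,y)-d(x,y)\big).$$
Hyperbolicity means that, for some $\delta$, we always have
$$(x|y)_p\ge\min\{(x|z)_p,(z|y)_p\}-\delta .$$

**(F1)** The space $\overline G=G\cup\partial G$ is compact and metrizable, and $G$ acts on it by homeomorphisms. If $x_n,y_n\in G$ and $x_n\to w\in\partial G$, then $y_n\to w$ if and only if $(x_n|y_n)_1\to\infty$. In particular, $y_n\to w$ if $d(x_n,y_n)$ is bounded.

**(F2)** A *line* is an isometric embedding $\gamma:\mathbb Z\to G$. It has two distinct endpoints $\gamma^-,\gamma^+\in\partial G$. Let $\gamma_n$ be lines, or geodesic segments growing without bound in both directions, with $\gamma_n(0)=1$. Then a subsequence converges pointwise to a line, and its endpoints converge to those of that line.

**(F3)** If $Q\subset G$ is quasiconvex, there is $\kappa$ such that
$$d(p,Q)\le (q|q')_p+\kappa\qquad\text{for all }p\in G\text{ and }q,q'\in Q. \tag{1}$$
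This holds because $d(p,[q,q'])$ and $(q|q')_p$ differ by a bounded amount. If $x$ is a point of $Q$ nearest to $p$, it follows that
$$(p|q)_x=d(p,x)-(x|q)_p\le\kappa\qquad\text{for all }q\in Q. \tag{2}$$

### Walls

For $A\subset G$, let $\operatorname{Fr}A$ be the set of points of $A$ adjacent to $A^c=G-A$. For $K\le G$, a *$K$-wall* is a partition $\{A,A^c\}$ into nonempty $K$-invariant *sides* such that $\operatorname{Fr}A$ is a finite union of $K$-orbits. A *wall* is a $K$-wall for some $K$. It is *quasiconvex* if $K$ can be chosen quasiconvex.

Let $\mathcal W$ consist of all $G$-translates of finitely many walls. If $\operatorname{Fr}A=KF$ with $F$ finite, then $x\in\operatorname{Fr}(gA)$ forces $gA=xf^{-1}A$ for some $f\in F$. So each edge of $\Gamma$ crosses only finitely many walls of $\mathcal W$. Hence the number $\#(x,y)$ of walls of $\mathcal W$ with $x$ and $y$ on opposite sides is finite.

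The *dual CAT(0) cube complex* $X$ is defined as follows [Sa95, CN]. A vertex is a choice $\sigma$ of one side of each wall of $\mathcal W$, such that the chosen sides pairwise intersect and all but finitely many contain $1$. Two vertices are adjacent if they differ on exactly one wall, and cubes are filled in wherever their 1-skeleta appear.

The sides containing $x\in G$ form a vertex $\sigma_x=x\sigma_1$. The distance from $\sigma_x$ to $\sigma_y$ in the 1-skeleton is $\#(x,y)$. We prove properness in the strong, metric sense that $\#(1,g)\to\infty$ as $|g|\to\infty$.

## 3. Properness

Say that a wall *separates* $u,v\in\partial G$ if $u$ and $v$ have neighbourhoods $U$ and $V$ in $\overline G$ such that $U\cap G$ lies in one side and $V\cap G$ lies in the other. The pairs separated by a given wall form an open subset of $(\partial G)^2$.

**Proposition 1.** *Suppose that every pair of distinct points of $\partial G$ is separated by some wall in a given family. Then the family contains walls $W_1,\dots,W_k$ such that $G$ acts properly on the cube complex dual to their translates.*

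*Proof.* By (F2), the set
$$P=\{(\gamma^-,\gamma^+):\gamma\text{ is a line with }\gamma(0)=1\}$$
is compact. So we can choose $W_1,\dots,W_k$ in the family such that each pair in $P$ is separated by one of them. Let $\mathcal W$ be the set of their translates.

*The endpoints of any line $\gamma$ are separated by infinitely many walls of $\mathcal W$.* Indeed, for each $n>0$ the line $\gamma(n)^{-1}\gamma$ passes through $1$, so some $\gamma(n)W_i$ separates $\gamma^-$ from $\gamma^+$. If only finitely many walls arose in this way, one of them, $W$, would equal $\gamma(n)W_i$ for a fixed $i$ and infinitely many $n$. Pick $a,b\in G$ on opposite sides of $W_i$. For these $n$, the points $\gamma(n)a$ and $\gamma(n)b$ lie on opposite sides of $W$. But both tend to $\gamma^+$, and all elements of $G$ near $\gamma^+$ lie on the same side of $W$. This is a contradiction.

Now suppose that $|g_n|\to\infty$ while $\#(1,g_n)\le M$. Translate a geodesic $[1,g_n]$ so that a middle vertex is at $1$. This gives a geodesic $[x_n,y_n]$ with $\#(x_n,y_n)\le M$. By (F2), after passing to a subsequence, $x_n\to\gamma^-$ and $y_n\to\gamma^+$ for some line $\gamma$. Choose $M+1$ walls of $\mathcal W$ separating $\gamma^-$ from $\gamma^+$. For large $n$, each of them has $x_n$ and $y_n$ on opposite sides, a contradiction. ∎

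## 4. Cocompactness

The next statement is a case of Sageev's theorem [Sa97]. The middle of the proof establishes the uniform Helly property for quasiconvex sets, as in Chepoi, Dragan and Vaxès [CDV]. See also [HP] for the use of such a property to obtain cocompactness.

**Proposition 2.** *If the walls $W_1,\dots,W_k$ in Proposition 1 are quasiconvex, then the action is also cocompact.*

*Proof.* We may assume $k\ge1$. Write $W_i=\{A_i,A_i^c\}$. The set $\operatorname{Fr}A_i$ is at finite Hausdorff distance from a quasiconvex subgroup, so it is quasiconvex. A geodesic with both ends in one side of $W_i$ visits the other side only within subsegments whose ends lie in $\operatorname{Fr}A_i$. Hence both sides are quasiconvex. Fix $\kappa$ so that (1) and (2) hold for all sides of all walls of $\mathcal W$.

Let $\sigma$ be a vertex of $X$. Choose a side $A\in\sigma$ as far as possible from $1$, and a point $x\in A$ nearest to $1$. We claim that
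$$d(x,B)\le R:=2\kappa+2\delta\qquad\text{for every }B\in\sigma .$$
Take $b\in B$ nearest to $1$, so that $|b|\le|x|$, and take $c\in A\cap B$. By hyperbolicity and (2),
$$\min\{(1|b)_x,\ (b|c)_x\}\le(1|c)_x+\delta\le\kappa+\delta .$$
We have $(1|b)_x\ge\frac12d(x,b)$ because $|b|\le|x|$, and $(b|c)_x\ge d(x,B)-\kappa$ by (1). The claim follows, whichever term is the minimum.

Thus every side chosen by $x^{-1}\sigma$ meets the ball of radius $R$ about $1$. So $x^{-1}\sigma$ can differ from $\sigma_1$ only on the finitely many walls that split this ball. Hence $X$ has finitely many orbits of vertices. Since the action is metrically proper, $X$ is then locally finite, and $G\backslash X$ is compact. ∎

## 5. From subgroups to walls

Let $H$ be quasiconvex, and let $w\in\Omega=\partial G-\partial H$. Suppose that $x_n,y_n\to w$ and that $z_n$ is a vertex of $[x_n,y_n]$. Then $(x_n|z_n)_1\ge(x_n|y_n)_1$, so $z_n\to w$, and therefore $d(z_n,H)\to\infty$.

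It follows that, for each $r$, all elements of $G$ close enough to $w$ lie in a single deep component $C_r(w)$ of $\Gamma-N_r(H)$. Clearly $hC_r(w)=C_r(hw)$ for $h\in H$.

For one-ended groups, compare the next lemma with [Ma].

**Lemma 3.** *Suppose that $\Omega\neq\emptyset$ is partitioned into open sets, called regions, which are permuted by $H$. Then there is $r$ such that $C_r(w)\ne C_r(w')$ whenever $w$ and $w'$ lie in different regions.*

*Proof.* Fix a metric on $\overline G$. Choose a shortest element $t$ in each coset $Ht$, and let $\pi(t)$ be a point of $\partial G$ nearest to $t$ in this metric. Setting $\pi(ht)=h\pi(t)$ defines an $H$-equivariant map $\pi:G\to\partial G$. We first show that
$$g_n\to w\in\Omega\quad\Longrightarrow\quad\pi(g_n)\to w. \tag{3}$$
Write $g_n=h_nt_n$. Then $h_n$ is a point of $H$ nearest to $g_n$, so (2) gives
$$(g_n|h_n)_1=|h_n|-(g_n|1)_{h_n}\ge|h_n|-\kappa .$$
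Since $w\notin\partial H$, (F1) shows that $h_n$ takes only finitely many values. Along any subsequence with $h_n=h$ we have $t_n\to h^{-1}w$, and hence $\pi(t_n)\to h^{-1}w$. This proves (3).

Next, for large $r$, the map $\pi$ sends any two adjacent vertices of $\Gamma-N_r(H)$ into a common region. Otherwise, after translating by $H$, there are offending adjacent pairs $t_n,t_n'$ with $|t_n|=d(t_n,H)\to\infty$. We may assume that both sequences converge to some $w\in\partial G$. By (2), $(t_n|h)_1\le\kappa$ for all $h\in H$, so $w\in\Omega$. By (3), $\pi(t_n)$ and $\pi(t_n')$ eventually lie in the region containing $w$, a contradiction.

So $\pi$ maps each $C_r(w)$ into a single region. By (3), this is the region containing $w$. ∎

**Proof of the Theorem.** Let $u\neq v$, and let $H$ be given by the hypothesis. As in [BW], we treat the components of $\partial G-\partial H$ as open regions. They are open whenever $\partial G$ is locally connected, and the appendix handles the general case. Take $r$ from Lemma 3. The points at distance $r+1$ from $H$ form finitely many $H$-orbits, and they contain $\operatorname{Fr}A$ for any union $A$ of components of $\Gamma-N_r(H)$.

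Under convention (I), put $A=C_r(u)$. It is disjoint from $C_r(v)$. An element of $H$ that takes some point of $A$ into $A$ preserves $A$. So $\{A,A^c\}$ is a $\operatorname{Stab}_H(A)$-wall. It is quasiconvex because its stabilizer is.

Under convention (II), put $A=\bigcup_{h\in H}C_r(hu)$. Again $A$ is disjoint from $C_r(v)$, and $\{A,A^c\}$ is an $H$-wall.

In both cases we have a quasiconvex wall separating $u$ from $v$. Propositions 1 and 2 finish the proof. ∎

## Appendix. Components that are not open

The proof in [BW] does not discuss this point. We use three classical results, none of which concerns cubulation.

* The boundary of a one-ended hyperbolic group is locally connected (Bestvina–Mess, Bowditch, Swarup; see [BM, Sw]).
* $G$ acts cocompactly on a tree $T$ with finite edge stabilizers and with finite or one-ended vertex stabilizers [Du]. The vertex stabilizers are quasiconvex, and each component of $\partial G$ with more than one point is the limit set of one of them [Bo98, §1], [Bo12, §10].
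* If $H$ and $H'$ are quasiconvex, so is $H\cap H'$, and $\partial(H\cap H')=\partial H\cap\partial H'$ [GMRS, KB].

Write $C_r^K(w)$ for the component defined in §5 using a quasiconvex subgroup $K$.

**Lemma 4.** *Let $H$ be quasiconvex, and let $u,v$ lie in distinct connected components of $\partial G-\partial H$. Then there are a quasiconvex subgroup $K\le H$ and a number $r$ such that $C^K_r(ku)\ne C^K_r(v)$ for every $k\in K$ for which $ku$ and $v$ lie in distinct components of $\partial G-\partial H$.*

This is all that the proof of the Theorem needs. Under (I), taking $k=1$ gives $C^H_r(u)\ne C^H_r(v)$, because $N_r(K)\subset N_r(H)$. Under (II), use the codimension-1 subgroup $K$ in place of $H$.

*Proof.* If $u$ and $v$ lie in different components of the compact space $\partial G$, some partition of $\partial G$ into two open sets separates them. Apply Lemma 3 to this partition with $K=\{1\}$.

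Otherwise $u,v\in\partial G_0$, where $G_0$ is the one-ended stabilizer of a vertex $o\in T$. Put $K=H\cap G_0$. Then $\partial G_0-\partial K$ is contained in $\partial G-\partial H$, and its components are open in $\partial G_0$. So Lemma 3, applied to $K\le G_0$, gives the conclusion in a Cayley graph $\Gamma_0$ of $G_0$.

To transfer the conclusion to $\Gamma$, with a larger $r$, it suffices to prove the following. Every path in $\Gamma$ with ends in $G_0$ can be replaced by a path in $\Gamma_0$ that has the same ends and lies in a uniformly bounded neighbourhood of the original.

Extend $g\mapsto go$ to a map $\Gamma\to T$ that sends edges to geodesics. For an edge $e$ of $T$ at $o$, let $F_e$ be the set of edges of $\Gamma$ whose images contain $e$. This set is finite, because $e$ has finite stabilizer. There are finitely many $G_0$-orbits of such edges $e$. So the sets $F_e$ have uniformly bounded diameter and lie uniformly close to $G_0$.

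The given path maps to a loop at $o$. Each excursion of this loop leaves $o$ and returns through the same edge $e$, so the corresponding subpath begins and ends in $F_e$. Deleting these subpaths leaves a chain of points with bounded gaps, all boundedly close to $G_0$. Move these points to nearby elements of $G_0$, and join consecutive ones by paths of bounded length in $\Gamma_0$. ∎
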